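\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\M{{\mathcal M}}
\def\<{\langle}
\def\>{\rangle}
\def\wt{\operatorname{wt}}
\def\Tr{\operatorname{Tr}}
\def\Aut{\operatorname{Aut}}

\title{Free entropy, bipolar orientations, and PROs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inversion of the series of corollas by Schr\"oder trees is extended from
a free operad to a free PRO, where trees become plane bipolar orientations.
This inverts the Gram matrix of a noncommutative distribution, and expresses
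Voiculescu's free Fisher information and free entropy of any number of
variables in terms of their free cumulants. The entropy is a sum over planar
maps weighted by Crapo's $\beta$ invariant. The formulas are proved under a
sharp, dimension-free bound on the cumulants, and for the microstates entropy
in a neighbourhood of the semicircular law. The formula for the Fisher
information also holds for nontracial states and for operator-valued variables.
Summing over all graphs instead of planar maps gives the Edgeworth expansion
of Shannon's entropy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Free entropy and combinatorial inversion}

The combinatorial side of free probability rests on Speicher's free cumulants
\cite{Sp1,Sp2}. Josuat-Verg\`es, Menous, Novelli and Thibon \cite{JMNT} traced
their expression in terms of moments back to an identity in the group of a
free operad: the inverse of the sum of all corollas is the signed sum of all
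Schr\"oder trees.

Voiculescu's free entropy \cite{V1,V2,V5} has had no such description. For one
variable, it is a logarithmic energy. For several variables, there is no
density to integrate, and the known formulas require auxiliary data. Guionnet
and Maurel-Segala \cite{GM}, and later Parraud and Schnelli \cite{PS}, expand the
entropy of a matrix model in the coefficients of its potential. One can also
compute it from a change of variables leading to a semicircular system
\cite{V2,AKR,GS}. To find the potential or the change of variables from the
distribution, one has to invert an infinite noncommutative Hankel matrix.
Akant, Krishnaswami and Rajeev \cite{AKR} looked for an expression in the
moments alone, and found a cohomological obstruction to a power series. The
closest result in terms of cumulants seems to be that of Chistyakov and G\"otze
\cite{CG}, who obtained the first correction in the entropic central limit
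theorem for one variable.

We shall invert the Hankel matrix by allowing the corollas to have several
outputs. The free operad is then replaced by a free PRO, and Schr\"oder trees
by plane bipolar orientations. The main result (Theorem~\ref{th:main}) is the
formula
\begin{equation}\label{eq:main}
\chi^*(X)=\frac12\log\det(2\pi e\,C)
-\sum_{M}(-1)^{\nu(M)}\frac{\beta(M)}{2e(M)}\,\kappa_M .
\end{equation}
Here $C$ is the covariance matrix of $X=(X_1,\dots,X_d)$, and $M$ runs over
rooted planar maps with vertex degrees at least $3$, having $\nu(M)$ vertices
and $e(M)$ edges. The integer $\beta(M)$ is Crapo's invariant, and $\kappa_M$
is obtained by placing a free cumulant on each vertex and $C^{-1}$ on each
edge. Because of the logarithm and of the inverse, there is no conflict with
\cite{AKR}.

Equation \eqref{eq:main} is an identity between real numbers. It holds under an
explicit bound on the cumulants which does not involve $d$. For one variable,
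this bound describes the domain of absolute convergence of the series for the
Fisher information, up to its boundary.

\subsection{Classical probability}

Consider a real random variable with mean $0$, variance $1$, finite entropy,
and cumulants $\gamma_n$ of all orders. Bobkov, Chistyakov and G\"otze
\cite[Theorem~1.1]{BCG} proved that the Shannon entropy of the normalized sum
$Z_N$ of $N$ independent copies has an asymptotic expansion
\begin{equation}\label{eq:bcg}
h(Z_N)\sim\frac12\log(2\pi e)-\sum_{j\ge1}c_jN^{-j},
\end{equation}
where $c_j$ is a sum of integrals of products of Hermite polynomials. The first
values, familiar in signal processing \cite{Co}, are
\begin{equation}\label{eq:c12}
c_1=\frac{\gamma_3^2}{12},\qquad
c_2=\frac{\gamma_4^2}{48}-\frac{\gamma_3^2\gamma_4}{8}+\frac{7\gamma_3^4}{48}.
\end{equation}
We shall see in Section~\ref{sec:shannon} that the $c_j$ are given by the
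analogue of \eqref{eq:main} for arbitrary graphs. Speicher's rule of
discarding the crossings therefore applies to entropy as well as to moments.

\subsection{Free probability}

Let $X=(X_1,\dots,X_d)$ be self-adjoint elements of a unital $C^*$-algebra
$\A$ with a state $\phi$. For a word $w=i_1\cdots i_n$, we write
$X_w=X_{i_1}\cdots X_{i_n}$, and $\bar w$ for its mirror image. The \emph{free
cumulants} $\kappa(w)$ are defined by
\begin{equation}\label{eq:mc}
\phi(X_w)=\sum_{\pi\in{\rm NC}_n}\prod_{b\in\pi}\kappa(w|_b),
\end{equation}
and satisfy $\kappa(\bar w)=\overline{\kappa(w)}$. The covariance matrix is
$C=(\kappa(ij))$. We say that $X$ is \emph{standard} if $\kappa(i)=0$ for all
$i$ and $C=I$.

We regard $\phi$ as a functional on $\C\<x\>=\C\<x_1,\dots,x_d\>$, and denote by
$L^2(X)$ the Hilbert space associated with $\<f,g\>=\phi(f^*g)$. Let
$\partial_ix_w=\sum_{w=uiv}x_u\otimes x_v$. The \emph{conjugate variables}
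$\xi_i\in L^2(X)$, when they exist, and the \emph{free Fisher information} are
defined by \cite{V5}
\begin{equation}
\<\xi_i,f\>=(\phi\otimes\phi)(\partial_if),\qquad
\Phi^*(X)=\sum_{i=1}^d\|\xi_i\|^2 .
\end{equation}

We call $X$ \emph{tracial} if $\phi$ is a faithful normal trace on a von
Neumann algebra. Then $C$ is real and $\kappa(w)$ is invariant under cyclic
shifts. If $C$ is invertible, the \emph{standardization} of $X$ is
$C^{-1/2}(X-\phi(X))$.

Split a tracial tuple as $X=(X',X'')$ with $X'=(X_1,\dots,X_k)$, and set
$X^t=(X'+\sqrt t\,S,X'')$, where $S$ is a standard semicircular system free
from $X$. The \emph{relative free entropy} is \cite{V5}
\begin{equation}\label{eq:chistar}
\chi^*(X':X'')=\frac k2\log(2\pi e)+\frac12\int_0^\infty
\Big(\frac{k}{1+t}-\sum_{i\le k}\|\xi_i(X^t)\|^2\Big)dt .
\end{equation}
The case $k=d$ is the \emph{free entropy} $\chi^*(X)$.

The \emph{microstates entropy} $\chi(X)$ \cite{V2} measures the volume of the
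matrix approximations of $X$. One always has $\chi\le\chi^*$ \cite{BiCG}, with
equality for $d=1$. It has recently been shown that the inequality can be
strict even when both sides are finite \cite{OA}; see also \cite{Je}, where
$\Phi^*$ is bounded by means of a finite cumulant expansion.

\section{The Gram matrix of the free Appell polynomials}\label{sec:appell}

In this section, $X$ is standard and $\phi$ is any state. The \emph{free Appell
polynomials} \cite{An} are defined by $A_\emptyset=1$ and
\begin{equation}\label{eq:appell}
x_iA_v=A_{iv}+\sum_{v=v'v''}\kappa(iv')A_{v''}.
\end{equation}
For example,
\[
A_i=x_i,\quad A_{ij}=x_ix_j-\delta_{ij},\quad
A_{ijk}=x_ix_jx_k-\delta_{jk}x_i-\delta_{ij}x_k-\kappa(ijk).
\]
Let $V=\C^d$. The words form an orthonormal basis of the algebraic direct sum
$F=\bigoplus_{n\ge0}V^{\otimes n}$, and we identify $F$ with $\C\<x\>$ by
$v\mapsto A_v$.

A matrix indexed by pairs of words consists of blocks
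$V^{\otimes q}\to V^{\otimes p}$, and concatenation of words defines a tensor
product of such matrices. Let $K$ be the matrix with entries
$K_{uv}=\kappa(\bar uv)$ for nonempty $u,v$, and $0$ otherwise. Its blocks
satisfy $K_{pq}^*=K_{qp}$ and $K_{11}=1$. Set
\begin{equation}\label{eq:G}
G=\sum_{m\ge0}K^{\otimes m}=1_0+K\otimes G,
\end{equation}
where $1_0$ is the identity of $V^{\otimes0}$. The following facts are
essentially contained in \cite{An}. We give a proof which carries over to the
operator-valued case.

\begin{proposition}\label{pr:gram}
For all words $u,v$,
\[
\phi(A_v)=\delta_{v,\emptyset},\qquad \phi(A_u^*A_v)=G_{uv},\qquad
(\phi\otimes\phi)(\partial_iA_v)=\delta_{v,i}.
\]
\end{proposition}

\begin{proof}
Let $c(f)$ be the coefficient of $A_\emptyset$ in $f$. To compute $c(x_w)$,
apply \eqref{eq:appell} to the letters of $w$ from right to left, regarding the
index as a stack. Each letter is either pushed, or closes a block made of
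itself and of some letters popped from the top. The histories ending with an
empty stack are the noncrossing partitions, so that $c=\phi$ by \eqref{eq:mc}.

Next, let $(\,,)$ be the Hermitian form such that $(A_u,A_v)=G_{uv}$. By
\eqref{eq:appell} and \eqref{eq:G},
\begin{equation}\label{eq:sym}
(A_u,x_iA_v)=\sum_{u=u'u'',\ v=v'v''}\kappa(\overline{u'}\,i\,v')\,G_{u''v''},
\end{equation}
where $u'$ and $v'$ may be empty. Exchanging $u$ and $v$ conjugates the
right-hand side. Hence multiplication by $x_i$ is symmetric, and
$(f,g)=(1,f^*g)=\phi(f^*g)$.

Finally, define $R_j$ by $R_jA_\emptyset=0$ and $R_jA_{vl}=\delta_{jl}A_v$.
Equation \eqref{eq:appell} gives $R_j(x_if)=x_iR_jf+\delta_{ij}\phi(f)$.
Together with $R_j1=0$, this recursion characterizes
$(1\otimes\phi)\partial_j$. Applying $\phi$ yields the last identity.
\end{proof}

Thus, formally, $\xi_i=\sum_u(G^{-1})_{ui}A_u$, and the matrix
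$(\<\xi_i,\xi_j\>)$ is the block $(G^{-1})_{11}$. Give $K_{pq}$ the weight
$p+q-2$. Up to weight $4$, we find
\begin{equation}\label{eq:first}
\begin{split}
(G^{-1})_{11}={}&1+K_{12}K_{21}+K_{13}K_{31}\\
&-K_{12}K_{22}K_{21}-K_{13}UK_{21}-K_{12}U^*K_{31}\\
&+K_{12}U^*UK_{21}+K_{12}K_{21}K_{12}K_{21}+\cdots
\end{split}
\end{equation}
where $U=K_{21}\otimes1+1\otimes K_{21}$. Every possible composite occurs
once, with a sign given by its number of factors.

\section{Inversion in the free PRO}

\subsection{Diagrams}

A PRO is a strict monoidal category whose objects are the nonnegative integers,
with addition as tensor product. We need the free one on generators $b_{pq}$
with $p\ge1$ outputs and $q\ge1$ inputs, $p+q\ge3$. Its morphisms are drawn as
follows (compare \cite{JS}).

\begin{definition}
A \emph{diagram of type $(p,q)$} is a finite acyclic directed graph, embedded
in a horizontal strip up to isotopy, with $q$ inputs starting from the bottom
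line and $p$ outputs ending on the top line. Each vertex has an incoming edge,
an outgoing edge, and degree at least $3$. Strands going directly from bottom
to top are allowed. We denote by $\D_{pq}$ the set of these diagrams.
\end{definition}

Contracting the two boundary lines of a nonempty diagram gives a plane bipolar
orientation \cite{FOR} without inner vertices of degree $2$. Diagrams are
composed by stacking, and tensored by juxtaposition. Let $\nu(D)$ be the number
of vertices of $D$, and $\wt(D)$ the sum of $\deg a-2$ over its vertices $a$.
There are finitely many diagrams of a given type and weight, and
\begin{equation}\label{eq:val}
\wt(D)\ge|p-q|\qquad(D\in\D_{pq}).
\end{equation}

A \emph{layer} is a juxtaposition of strands and generators. A \emph{top vertex}
is a vertex all of whose outgoing edges are outputs.

\begin{lemma}\label{le:top}
The factorizations $D=\Lambda\circ D'$, where $\Lambda$ is a layer, are in
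bijection with the sets of top vertices of $D$.
\end{lemma}

\begin{proof}
The vertices of $\Lambda$ are top vertices, and they determine the
factorization. Conversely, let $a$ be a top vertex. Its two extreme outgoing
edges and the top line bound a region. An edge in this region can be continued
backwards to the bottom line, and the resulting path must leave the region
through $a$. As $a$ is a top vertex, the edge is itself an outgoing edge of
$a$. So the outgoing edges of $a$ are consecutive, both around $a$ and among
the outputs, and any set of top vertices can be pulled up into a layer.
\end{proof}

By the lemma, each linear extension of the order on the vertices writes $D$ as
a composite of layers with one vertex. Two linear extensions are related by
exchanges of consecutive incomparable vertices, and such an exchange is the
interchange law of monoidal categories. Therefore $b_{pq}\mapsto K_{pq}$ defines
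an operator $K_D:V^{\otimes q}\to V^{\otimes p}$ for each $D\in\D_{pq}$.

In coordinates, one colours the edges by $1,\dots,d$, multiplies the cumulants
read counterclockwise around the vertices (starting from the rightmost outgoing
edge), and sums over the colours of the inner edges.

\subsection{The inverse of the series of layers}

Formal sums of diagrams can be multiplied by composition, the product of
diagrams of incompatible types being zero. The unit is the sum of the diagrams
without vertices. By \eqref{eq:G}, the sum $\mathbf g$ of all layers evaluates
to $G$.

\begin{theorem}\label{th:inv}
The two-sided inverse of $\mathbf g$ is
\begin{equation}
\mathbf h=\sum_D(-1)^{\nu(D)}D .
\end{equation}
\end{theorem}

\begin{proof}
If $D$ has $m$ top vertices, its coefficient in $\mathbf g\circ\mathbf h$ is
$(-1)^{\nu(D)}(1-1)^m$ by Lemma~\ref{le:top}. By acyclicity, $m=0$ only if $D$
has no vertex. The other product is treated by turning the diagrams upside down.
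\end{proof}

\begin{note}
This is the cancellation of Cartier and Foata \cite{CF}. If only the generators
with one output are kept, layers are forests of corollas and diagrams are
forests of Schr\"oder trees. Theorem~\ref{th:inv} then reduces to the inversion
formula used in \cite[Section~4.2]{JMNT}.
\end{note}

\section{Convergence}\label{sec:conv}

\subsection{Admissible cumulants}

The matrix $G$ is in general unbounded, and it remains to show that its formal
inverse computes inner products in $L^2(X)$. In this section, $K$ is any matrix
with blocks $K_{pq}=K_{qp}^*$ ($p,q\ge1$) and $K_{11}=1$.

\begin{definition}
We say that $K$ is \emph{admissible} if there are numbers $r_n\ge0$ and $\rho>0$
such that $\|K_{pq}\|\le r_{p+q}$ in operator norm for $p+q\ge3$, and
\begin{equation}\label{eq:adm}
\theta(\rho):=\rho^{-2}+\sum_{n\ge3}(n-1)\,r_n\,\rho^{n-2}<1 .
\end{equation}
A standard tuple is admissible if its matrix $K$ is. A tracial tuple is
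admissible if its covariance is invertible and its standardization is
admissible.
\end{definition}

Let $r_D$ be the product of $r_{\deg a}$ over the vertices $a$ of $D$, so that
$\|K_D\|\le r_D$.

We endow $F$ with the form defined by $G$, and $V^{\otimes p}\otimes F$ with
the form defined by $1\otimes G$. Both are written $(\,,)$. Let
$L:F\to V\otimes F$ detach the first letter of a word, with $L\emptyset=0$, and
let $L^{(p)}=(1\otimes L)L^{(p-1)}$ detach the first $p$ letters. Denote by
$J_pf\in V^{\otimes p}$ the component of degree $p$ of $f$, so that
$J_p=(1\otimes J_0)L^{(p)}$. Equation \eqref{eq:G} reads
\begin{equation}\label{eq:star}
(f,g)=\<J_0f,J_0g\>+\sum_{p,q\ge1}\big(L^{(p)}f,(K_{pq}\otimes1)L^{(q)}g\big).
\end{equation}

The next lemma is proved by an induction in the manner of the Lov\'asz local
lemma (see \cite{SS}). For one variable, positivity under small perturbations of
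the semicircular cumulants goes back to Bercovici and Voiculescu \cite{BV}.

\begin{lemma}\label{le:pos}
If $K$ is admissible, the form on $F$ is positive definite. For the associated
norms, $\|L\|\le\rho$ and $\|J_p\|\le\rho^p$.
\end{lemma}

\begin{proof}
We prove by induction on the degree of $f$ that
\[
(f,f)\ge\|J_0f\|^2+\rho^{-2}(Lf,Lf)\quad\text{and}\quad (Lf,Lf)\ge0 .
\]
This is clear in degree $0$. Assume it on the space $F_{<n}$ of elements of
degree less than $n$. Then the forms on $V^{\otimes p}\otimes F_{<n}$ are
nonnegative, and on these spaces $1\otimes L$ and $K_{pq}\otimes1$ are bounded
by $\rho$ and $r_{p+q}$. For $f$ of degree $n$, it follows that
$\|L^{(p)}f\|\le\rho^{p-1}\|Lf\|$. There are $m-1$ pairs $(p,q)$ with $p+q=m$,
so \eqref{eq:star} gives
\[
(f,f)-\|J_0f\|^2\ge\Big(1-\sum_{m\ge3}(m-1)r_m\rho^{m-2}\Big)\|Lf\|^2
\ge\rho^{-2}\|Lf\|^2 .
\]
The bounds on $L$ and $J_p$ follow, and the latter imply definiteness.
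\end{proof}

Let $\HH$ be the completion of $F$. The operators $L$ and $J_p$ extend to $\HH$,
and adjoints are now taken with respect to $\HH$.

\begin{theorem}\label{th:conv}
If $K$ is admissible, then $\sum_{D\in\D_{pq}}r_D\le\rho^{p+q}$, and
\begin{equation}\label{eq:H}
J_pJ_q^*=H_{pq}:=\sum_{D\in\D_{pq}}(-1)^{\nu(D)}K_D .
\end{equation}
\end{theorem}

\begin{proof}
We first show that $J_pJ_q^*$ is a convergent series in the $K_{ij}$, and then
identify this series.

Let $Z=L^*:V\otimes\HH\to\HH$ and $Z^{(p)}=(L^{(p)})^*$. The map $J_0^*$ is the
inclusion of degree $0$, so that $LJ_0^*=0$ and $J_0Z=0$. Equation
\eqref{eq:star} says that $1=J_0^*J_0+Z(1+T)L$, where
\[
T=\sum_{i+j\ge3}(1\otimes Z^{(i-1)})(K_{ij}\otimes1)(1\otimes L^{(j-1)})
\]
is a norm convergent series of operators on $V\otimes\HH$. Multiply on the left
by $L$. Since $L$ has dense range, we obtain
\begin{equation}\label{eq:rule}
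LZ=1-LZT .
\end{equation}

Call \emph{monomial} a product starting with $1\otimes J_0$ and ending with
$1\otimes J_0^*$, whose other factors are \emph{letters} $1\otimes L$,
$1\otimes Z$ and \emph{constants} $1\otimes K_{ij}\otimes1$ with $i+j\ge3$. Its
\emph{size} is the product of $\rho$ for each letter and $r_{i+j}$ for each
constant. The size bounds the norm, and $J_pJ_q^*$ is a monomial of size
$\rho^{p+q}$.

Constants do not act on the factor $\HH$. Hence a constant following a letter
$L$ can be moved to its left, and a monomial vanishes if its first letter is
$Z$ or its last letter is $L$. In any other monomial containing letters, we can
thus bring some $L$ next to a following $Z$, and apply \eqref{eq:rule} to the
leftmost such pair. The term $1$ removes two letters, and the term $(i,j)$ of
$T$ adds $i+j-2$ letters and one constant. The sum of the sizes of the new
monomials is therefore $\theta(\rho)$ times the old size.

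Apply this operation repeatedly, discarding the vanishing monomials just
described and setting aside those without letters. After $m$ rounds, the
remaining monomials have total size at most $\theta(\rho)^m\rho^{p+q}$. So
$J_pJ_q^*$ is a signed sum of products of constants, of total size at most
$\rho^{p+q}$.

Now replace $K_{ij}$ by $s^{i+j-2}K_{ij}$, with $0\le s\le1$. The new matrix is
admissible with the same $r_n$ and $\rho$, and the rewriting procedure does not
depend on $s$. Thus
\begin{equation}\label{eq:ps}
J_pJ_q^*=c_{pq}(s)=\sum_{m\ge0}c_{pq}^{(m)}s^m,\qquad
\sum_{m\ge0}\|c_{pq}^{(m)}\|\le\rho^{p+q}.
\end{equation}

A layer with $n$ inputs has at most $n$ components. By \eqref{eq:adm}, the sum
of $\rho^qr_\Lambda$ over all $q$ and all layers $\Lambda$ of type $(q,n)$ is
therefore finite. For $g\in V^{\otimes n}$, the series $\sum_qJ_q^*G_{qn}g$ then
converges in $\HH$. It has the same inner product as $g$ with every element of
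$F$, so it is equal to $g$. Applying $J_p$, we get
\begin{equation}\label{eq:HG}
\sum_qc_{pq}(s)\,G_{qn}(s)=\delta_{pn}.
\end{equation}
This is an identity between absolutely convergent power series on $[0,1]$, hence
between formal power series. Multiply it on the right by the evaluation of
$\mathbf h$. By \eqref{eq:val}, each coefficient involves only finite sums, and
Theorem~\ref{th:inv} gives
\[
c_{pq}^{(m)}=\sum_{D\in\D_{pq},\ \wt(D)=m}(-1)^{\nu(D)}K_D .
\]

Apply this to $V=\C$ and $K_{ij}=-r_{i+j}$ for $i+j\ge3$. Then
$(-1)^{\nu(D)}K_D=r_D$, and \eqref{eq:ps} gives $\sum r_D\le\rho^{p+q}$. In
general, the series \eqref{eq:H} is thus absolutely convergent, and we conclude
by taking $s=1$.
\end{proof}

\subsection{Optimality}

The function $\theta$ is a specialization of the step polynomial of the
quadrant walks which encode bipolar orientations \cite{KMSW,BFR}. A version of
this encoding shows that \eqref{eq:adm} is sharp.

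\begin{proposition}\label{pr:sharp}
If $\theta(\rho)>1$ for all $\rho>0$, then $\sum_{D\in\D_{11}}r_D=\infty$.
\end{proposition}

\begin{proof}
The sets $\{\theta\le1\}$ associated with the nonzero truncations of $(r_n)$ are
nested and compact, with empty intersection. We may therefore assume that only
finitely many $r_n$ are nonzero. Let $\mu=\theta(\rho)>1$ be the minimum of
$\theta$.

Build a diagram from the bottom up, with a cursor having $a\ge0$ current outputs
on its left and $b\ge1$ on its right. There are two kinds of steps:
\begin{itemize}
\item move the cursor across one output to the right, with weight $1$;
\item graft $b_{pq}$ so that its last input is the first output to the right of
the cursor, and leave the cursor just to the left of the new outputs, with
weight $r_{p+q}$.
\end{itemize}
They add $(1,-1)$ and $(1-q,p-1)$ to $(a,b)$. A sequence of steps from $(0,1)$
to $(0,1)$ builds an element of $\D_{11}$. An edge crossed by the cursor is never
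the last input of a vertex, so the diagram dictates each step, and different
sequences give different diagrams.

Multiplying the weight of a step $(\Delta a,\Delta b)$ by
$\rho^{\Delta b-\Delta a}/\mu$ gives a probability distribution on
$\mathbb Z^2$. Its mean is $\frac{\rho\theta'(\rho)}{2\mu}(-1,1)=0$, so the
associated random walk is recurrent. Its return probabilities $u_l$ then satisfy
$u_l\mu^l>1$ for some $l$, and $u_l\mu^l$ is the total weight of the closed
sequences of length $l$.

Choose $n$ with $r_n>0$. Using $b_{n-1,1}$ and moves of the cursor, reach a point
$(a,b)$ from which all these closed sequences are allowed. Perform $m$ of them,
and return to $(0,1)$ using moves and $b_{1,n-1}$. The total weight of the
resulting diagrams is a positive constant times $(u_l\mu^l)^m$, which is
unbounded.
\end{proof}

For one variable and $r_n=|\kappa_n|$, we have $|K_D|=r_D$. Apart from the
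boundary case $\min\theta=1$, admissibility is then equivalent to the absolute
convergence of $H_{11}$.

\section{The formula for free entropy}

\subsection{Free Fisher information}

\begin{theorem}\label{th:fisher}
Let $X$ be a standard admissible tuple, for an arbitrary state. Then $X$ has
conjugate variables, and
\begin{equation}\label{eq:fisher}
\<\xi_i,\xi_j\>=\sum_{D\in\D_{11}}(-1)^{\nu(D)}(K_D)_{ij}.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:gram}, $\HH=L^2(X)$, and
$(\phi\otimes\phi)(\partial_if)$ is the $i$th coordinate of $J_1f$. So $\xi_i$ is
the image of the $i$th basis vector by $J_1^*$, and \eqref{eq:fisher} is the case
$p=q=1$ of Theorem~\ref{th:conv}.
\end{proof}

\subsection{From bipolar orientations to planar maps}

When $X$ is tracial, the value of a diagram does not depend on its orientation.
It then remains to count the orientations.

Crapo's invariant \cite{Cr} of a connected graph $M$ with chromatic polynomial
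$P_M$ is
\begin{equation}
\beta(M)=(-1)^{\nu(M)}P_M'(1).
\end{equation}
For a graph with at least two edges, it is positive if $M$ is loopless and
nonseparable, and zero otherwise. Greene and Zaslavsky \cite{GZ} proved that for
any two distinct adjacent vertices $a,b$, the number of acyclic orientations with
unique source $a$ and unique sink $b$ is $\beta(M)$.

Let $\M$ be the set of loopless nonseparable planar maps with all degrees at
least $3$, rooted at a directed edge. For $M\in\M$ and a tracial tuple with
invertible covariance, set
\begin{equation}
\kappa_M=\sum\ \prod_{\text{vertices }a}\kappa(w_a)
\prod_{\text{edges}}(C^{-1})_{ij}.
\end{equation}
The sum is over the colourings of the half-edges by $1,\dots,d$. The word $w_a$
is read counterclockwise around $a$, and $i,j$ are the two colours of an edge.
This number is invariant under invertible affine transformations of $X$.

\begin{lemma}\label{le:close}
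The diagrams of type $(1,1)$ having a vertex are in bijection with the pairs
formed by a map $M\in\M$ and an acyclic orientation of $M$ whose only source and
only sink are the origin and the end of the root. For a standard tracial tuple,
$\Tr K_D=\kappa_M$.
\end{lemma}

\begin{proof}
Let $a$ be the vertex receiving the input, and $b$ the vertex emitting the
output. Every vertex lies on a directed path from $a$ to $b$. So $a$ has no other
incoming edge, $b$ has no other outgoing edge, and $a\ne b$ since degree $2$ is
excluded. Join the input and the output into a root edge, directed from $a$ to
$b$. This gives a map on the sphere with an orientation of the required kind,
and the map is in $\M$ since its $\beta$ invariant is positive. Cutting the root
edge is the inverse operation. The last assertion is the description of $K_D$ in
coordinates.
\end{proof}

Let $\E(X)$ denote the right-hand side of \eqref{eq:main}, the sum being over
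$\M$.

\begin{theorem}\label{th:main}
Let $X$ be an admissible tracial tuple. Then the series $\E(X)$ converges
absolutely, and
\begin{equation}
\chi^*(X)=\E(X)=\frac12\log\det(2\pi e\,C)
-\sum_{M\in\M}(-1)^{\nu(M)}\frac{\beta(M)}{2e(M)}\,\kappa_M .
\end{equation}
More generally, if $X=(X',X'')$, then $\chi^*(X':X'')=\E(X)-\E(X'')$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the projection on the first $k$ coordinates. The tuple $X^t$ of
\eqref{eq:chistar} has covariance $C_t=C+t\Pi$, and the same cumulants of order
at least $3$ as $X$. For $p+q\ge3$, the blocks of its standardization are
$\Theta^{\otimes p}K_{pq}(\Theta^*)^{\otimes q}$, where
$\Theta=C_t^{-1/2}C^{1/2}$ is a contraction. So all the $X^t$ are admissible,
with the same $r_n$ and $\rho$. The same argument applies to $X''$. By
Lemma~\ref{le:close} and Theorem~\ref{th:conv}, the series
$\sum_M\beta(M)|\kappa_M(X^t)|$ is dominated termwise, for all $t$, by the
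convergent series $d\sum_Dr_D$.

The conjugate variables of $X^t$ are obtained from those of its standardization
by applying $C_t^{-1/2}$. Theorem~\ref{th:fisher}, Lemma~\ref{le:close} and the
theorem of Greene and Zaslavsky give the uniformly convergent expansion
\begin{equation}\label{eq:root}
\sum_{i\le k}\|\xi_i(X^t)\|^2=\Tr(\Pi C_t^{-1})
+\sum_{M\in\M}(-1)^{\nu(M)}\beta(M)\,\kappa_M^\bullet(t),
\end{equation}
where $\kappa^\bullet_M(t)$ is obtained from $\kappa_M(X^t)$ by replacing the
matrix on the root edge by
\[
C_t^{-1}\Pi C_t^{-1}=-\frac{d}{dt}C_t^{-1}.
\]

The derivative $-\frac{d}{dt}\kappa_M(X^t)$ is the sum of the $e(M)$ terms in
which this replacement is made on one of the edges. Neither $\beta(M)$ nor
$\nu(M)$ depends on the root. Summing over maps with two marked directed edges,
we see that $\kappa_M^\bullet(t)$ can be replaced in \eqref{eq:root} by
$-\frac1{e(M)}\frac d{dt}\kappa_M(X^t)$. As
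$\Tr(\Pi C_t^{-1})=\frac d{dt}\log\det C_t$, this proves
\begin{equation}
\sum_{i\le k}\|\xi_i(X^t)\|^2=2\,\frac{d}{dt}\E(X^t).
\end{equation}
Substituting in \eqref{eq:chistar}, we get
\[
\chi^*(X':X'')=\E(X)-\lim_{t\to\infty}
\Big(\E(X^t)-\frac k2\log\big(2\pi e(1+t)\big)\Big).
\]
Let $C''$ be the covariance of $X''$. As $t\to\infty$, we have
$\det C_t\sim t^k\det C''$ and $C_t^{-1}\to0\oplus(C'')^{-1}$, so that
$\kappa_M(X^t)\to\kappa_M(X'')$. By dominated convergence, the limit is
$\E(X'')$, or $0$ if $k=d$.
\end{proof}

In particular, admissible tuples satisfy the chain rule
$\chi^*(X)=\chi^*(X':X'')+\chi^*(X'')$, and
$\chi^*(QX)=\chi^*(X)+\log|\det Q|$ for $Q\in GL_d(\mathbb R)$. Neither property
is apparent from \eqref{eq:chistar}.

For example, the maps of $\M$ with at most four faces are as follows.
\[
\begin{array}{l|c|c|c}
\text{map}&\text{degrees}&\text{rootings}&\beta\\ \hline
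\text{triple edge}&3,3&1&1\\
\text{quadruple edge}&4,4&1&1\\
\text{triangle with two double edges}&3,3,4&5&1\\
\text{square with two opposite double edges}&3,3,3,3&3&1\\
\text{tetrahedron}&3,3,3,3&1&2
\end{array}
\]
They account for the twelve nontrivial terms of \eqref{eq:first}. For one
standard variable, we obtain
\begin{align}
\Phi^*&=1+\kappa_3^2+\kappa_4^2-5\kappa_3^2\kappa_4+5\kappa_3^4+\cdots,
\label{eq:phi1}\\
\chi^*&=\frac12\log(2\pi e)-\frac{\kappa_3^2}{6}
-\Big(\frac{\kappa_4^2}{8}-\frac{\kappa_3^2\kappa_4}{2}
+\frac{5\kappa_3^4}{12}\Big)-\cdots
\end{align}
The standardized free Poisson law has $\kappa_n=a^{n-2}$ and
$\Phi^*=1/(1-a^2)$ for $|a|<1$, in agreement with \eqref{eq:phi1}.

\subsection{Sums of free variables}

The Schr\"oder tree formula of \cite{JMNT} shows that every tuple gives rise to
admissible ones.

\begin{corollary}\label{co:sums}
Let $X$ be any tracial tuple, and $R^2=\|\sum X_i^2\|>0$.

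{\rm(i)} For $t\ge225R^2$, Equation \eqref{eq:main} holds for $X+\sqrt t\,S$.

{\rm(ii)} Let $X$ be standard, and let $Z_N$ be the sum of $N$ free copies of
$X$, divided by $\sqrt N$. For all large $N$, we have the convergent expansion
\begin{equation}
\chi^*(Z_N)=\frac d2\log(2\pi e)-\sum_{j\ge1}N^{-j}
\sum_{\substack{M\in\M\\ e(M)-\nu(M)=j}}
(-1)^{\nu(M)}\frac{\beta(M)}{2e(M)}\,\kappa_M(X).
\end{equation}
\end{corollary}

\begin{proof}
The tensor of the moments of order $m$ has Euclidean norm at most $R^m$, since
$\sum_{|w|=m}|\phi(X_w)|^2\le\sum_{|w|=m}\phi(X_w^*X_w)\le R^{2m}$. By
\cite[Section~5]{JMNT}, the tensor of the cumulants of order $n$ is a signed sum
of products of moment tensors, indexed by the prime Schr\"oder trees of weight
$n$. Their number is a large Schr\"oder number, at most $6^{n-1}$. So this
tensor has Euclidean norm at most $6^{n-1}R^n$.

In case (i), we can take $r_n=6^{n-1}15^{-n}$, and $\theta(2)=0.89$. In case
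(ii), the cumulants of order $n$ are multiplied by $N^{1-n/2}$. Hence
$\theta(2)\to1/4$, and $\kappa_M$ is multiplied by $N^{\nu(M)-e(M)}$.
\end{proof}

\section{Microstates}\label{sec:micro}

Near the semicircular law, the same series computes $\chi$. For a noncommutative
power series, let $\|f\|_R=\sum|f_w|R^{|w|}$, and take the maximum for a tuple.

We use the following facts from \cite{V2}. A standard semicircular system has
$\chi=\frac d2\log(2\pi e)$. An invertible affine map with linear part $Q$ adds
$\log|\det Q|$ to $\chi$. If $\|X_i\|\le4$ and $f$ is a tuple of self-adjoint
series with $\|f\|_8$ small enough, then $x+f$ has a convergent inverse, and the
change of variables formula \cite[Proposition~3.5]{V2} gives
\begin{equation}\label{eq:cov}
\begin{split}
\chi(X+f(X))&=\chi(X)
+(\Tr\otimes\phi\otimes\phi)\log\big|1+(\partial_jf_i(X))_{i,j}\big|\\
&=\chi(X)+\sum_i(\phi\otimes\phi)(\partial_if_i)+O(\|f\|_8^2).
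\end{split}
\end{equation}

\begin{theorem}\label{th:micro}
For each $d$, there is $\varepsilon>0$ with the following property. Let $X$ be a
tracial $d$-tuple with invertible covariance, whose standardization satisfies
$|\kappa(w)|\le\varepsilon^{|w|-2}$ for $|w|\ge3$. Then $\chi(X)=\E(X)$.
\end{theorem}

\begin{proof}
We may assume that $X$ is standard. We transport it along the
Ornstein--Uhlenbeck semigroup by integrating a vector field, a method used for
convex potentials in \cite{DGS}. The vector field is supplied by
Theorem~\ref{th:conv}.

Let $\phi_t$ be the distribution of $X(t)=e^{-t}X+\sqrt{1-e^{-2t}}\,S$. This
tuple is standard and satisfies the hypothesis with $\varepsilon e^{-t}$. If
$\varepsilon\le1$, its cumulants are bounded by $1$. So
$|\phi_t(x_w)|\le4^{|w|}$ and $\|X_i(t)\|\le4$, and \eqref{eq:appell} gives
$\|A_u\|_{10}\le11^{|u|}$ by induction.

Fix $c>0$ such that $r_n=d^{n/2}c^{n-2}$ satisfies $\theta(2)<1$. Take
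$\varepsilon\le c$ and set $\lambda=\varepsilon e^{-t}/c$. For $X(t)$, we have
$\|K_D\|\le\lambda^{\wt(D)}r_D$. By \eqref{eq:val} and Theorem~\ref{th:conv}, the
series $f_i^t=\sum_uH_{ui}A_u-x_i$ satisfies, for $\varepsilon$ small,
\[
\|f_i^t\|_{10}\le\sum_{p\ge1}(11d)^p\,2^{p+1}\lambda^{\max(p-1,1)}
=O(\varepsilon e^{-t}).
\]
It depends continuously on $t$. By the adjoint of \eqref{eq:HG}, $x_i+f_i^t$
evaluates to the conjugate variable of $X(t)$. The latter is self-adjoint, so we
may replace $f_i^t$ by its self-adjoint part.

Let $\delta_t$ be the derivation $x_i\mapsto f_i^t$, and let
$\nabla_ix_w=\sum_{w=uiv}x_vx_u$ be the cyclic derivative. The free It\^o formula
(see \cite{BS}) gives
\begin{equation}\label{eq:cont}
\frac d{dt}\phi_t(g)=\sum_i\big((\phi_t\otimes\phi_t)(\partial_i\nabla_ig)
-\phi_t(x_i\nabla_ig)\big)=\phi_t(\delta_tg)
\end{equation}
for polynomials $g$, and hence whenever $\|g\|_5<\infty$.

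For $\varepsilon$ small, the equation
$\frac{\partial}{\partial t}\Psi_{s,t}=f^t(\Psi_{s,t})$, $\Psi_{s,s}=x$, has a
solution for all $t\ge s$ in the Banach space defined by $\|\cdot\|_8$, with
\[
\|\Psi_{s,t}-x\|_8\le\int_s^t\|f^u\|_{10}\,du=O(\varepsilon e^{-s}),
\]
and this solution has a limit $\Psi_{s,\infty}$. For a polynomial $g$, the
series $g_s=g(\Psi_{s,t})$ satisfies $\frac{d}{ds}g_s=-\delta_sg_s$ in
$\|\cdot\|_5$. By \eqref{eq:cont}, $\phi_s(g_s)$ is constant. So
$\Psi_{s,t}(X(s))$ has distribution $\phi_t$, and $\Psi_{s,\infty}(X(s))$ is a
standard semicircular system.

By \eqref{eq:cov}, $\chi(X(t))$ is therefore finite and continuous, tends to
$\frac d2\log(2\pi e)$, and has the continuous right derivative
\[
\sum_i(\phi_t\otimes\phi_t)(\partial_if_i^t)=\sum_i\<\xi_i,\xi_i-x_i\>
=\Phi^*(X(t))-d .
\]
Thus $\chi(X)=\frac d2\log(2\pi e)-\int_0^\infty(\Phi^*(X(t))-d)\,dt$. This is
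\eqref{eq:chistar} with $t$ replaced by $e^{2t}-1$, and Theorem~\ref{th:main}
applies.
\end{proof}

By the bounds in its proof, Corollary~\ref{co:sums} holds for $\chi$ as well,
once $t$ or $N$ is large enough.

\section{The operator-valued case}

Let $(\A,\phi)$ be a tracial von Neumann algebra, $B$ a von Neumann subalgebra,
and $E:\A\to B$ the trace preserving conditional expectation. Let $X=X^*\in\A$
with $E(X)=0$, and $\eta(b)=E(XbX)$. Following Shlyakhtenko \cite{Sh}, the
conjugate variable $\xi\in L^2(B[X])$ is defined by
\begin{equation}\label{eq:opconj}
\<\xi,b_0Xb_1\cdots Xb_n\>=\sum_{j=1}^n
\phi\big(\eta(E(b_0X\cdots Xb_{j-1}))\,b_jX\cdots Xb_n\big),
\end{equation}
and $\Phi^*(X:B,\eta)=\|\xi\|^2$.

Words are now monomials $b_0xb_1\cdots xb_n$ of $B\<x\>$, graded by $n$, and the
$B$-valued free cumulants \cite{Sp2} define a bimodule map $\kappa$ on words of
positive degree. Let $V$ be the Hilbert $B$-bimodule obtained from $BxB$ with
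$\<u,v\>=\phi(\kappa(u^*v))$. Tensor products are taken over $B$, and
$V^{\otimes0}=L^2(B)$.

We say that $X$ is admissible if, for $p,q\ge1$ and $p+q\ge3$, the form
$\phi(\kappa(u^*v))$ is bounded by $r_{p+q}$ on
$V^{\otimes p}\times V^{\otimes q}$, and \eqref{eq:adm} holds. These forms then
define bounded bimodule maps $K_{pq}$, and hence operators $K_D$.

\begin{theorem}
If $X$ is admissible, then $\xi$ exists, and
\begin{equation}
\Phi^*(X:B,\eta)=\sum_{D\in\D_{11}}(-1)^{\nu(D)}\<x,K_Dx\>.
\end{equation}
\end{theorem}

\begin{proof}
We first adapt Proposition~\ref{pr:gram}. A sum over $v=v'v''$ now has one term
for each degree of $v'$. Define a bimodule automorphism $A$ of $B\<x\>$ by
$A(b)=b$ and
\[
xA(v)=A(xv)+\sum_{v=v'v''}A(\kappa(xv')v'').
\]
The stack histories produce the nested cumulants of the $B$-valued
moment-cumulant formula. So $E(A(v))$ is the component of degree $0$ of $v$.

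Define a $B$-valued form by $[b,b']=b^*b'$, by $[u,v]=0$ if exactly one of $u,v$
has degree $0$, and otherwise by
\[
[u,v]=\sum[u'',\kappa(u'^*v')v''],
\]
summed over the factorizations with $u',v'$ of positive degree. It is Hermitian,
and $[bu,v]=[u,b^*v]$. The analogue of the right-hand side of \eqref{eq:sym} is
$\sum[u'',\kappa(u'^*xv')v'']$, summed over all factorizations, which is again
Hermitian in $(u,v)$. As before, $E(A(u)^*A(v))=[u,v]$. By the definition of the
tensor product over $B$, $\phi([u,v])$ is the form of $G=\sum_mK^{\otimes m}$.

Let $R:B\<x\>\to B\<x\>\otimes_BBxB$ send $B$ to $0$ and $A(vy)$ to
$A(v)\otimes y$ for $y$ of degree $1$. It is left $B$-linear, and
$R(xf)=xR(f)+1\otimes xE(f)$. So the right-hand side of \eqref{eq:opconj}, for
$f=b_0x\cdots xb_n$, is $\<x,(E\otimes1)Rf\>=\<x,J_1f\>$.

Lemma~\ref{le:pos} and Theorem~\ref{th:conv} use only the interchange law and
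the fact that tensoring with an identity respects adjoints, positivity and norm
bounds. These hold for bounded maps of Hilbert bimodules. Hence
$\HH=L^2(B[X])$, $\xi=J_1^*x$, and $\|\xi\|^2=\<x,H_{11}x\>$.
\end{proof}

\section{Shannon's entropy}\label{sec:shannon}

An unrooted map $M$ has $2e(M)/|\Aut M|$ rootings, so that its coefficient in
the sum in \eqref{eq:main} is $P_M'(1)/|\Aut M|$. The same coefficients occur in
\eqref{eq:bcg}. For a graph $\Gamma$, possibly with multiple edges, let
$\gamma_\Gamma$ be the product of $\gamma_{\deg a}$ over its vertices, and let
$\Aut\Gamma$ be its automorphism group, acting on half-edges.

\begin{theorem}
The coefficients of \eqref{eq:bcg} are
\begin{equation}
c_j=\sum_\Gamma(-1)^{\nu(\Gamma)}\frac{\beta(\Gamma)}{|\Aut\Gamma|}\,
\gamma_\Gamma,
\end{equation}
where $\Gamma$ runs over the connected graphs with all degrees at least $3$ and
$e(\Gamma)-\nu(\Gamma)=j$.
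\end{theorem}

\begin{proof}
Let ${\rm He}_n$ be the monic Hermite polynomials, $\mathbb E$ the standard
Gaussian expectation, and
\[
W=\sum_{m_3,m_4,\ldots\ge0}{\rm He}_{3m_3+4m_4+\cdots}
\prod_{n\ge3}\frac1{m_n!}\Big(\frac{\gamma_ns^{n-2}}{n!}\Big)^{m_n}.
\]
Formulas (1.2) and (1.4) of \cite{BCG} state that $c_j$ is the coefficient of
$s^{2j}$ in the formal series
\[
\sum_{k\ge2}\frac{(-1)^k}{k(k-1)}\mathbb E\,(W-1)^k=\mathbb E\,(W\log W).
\]

The expectation of a product of Hermite polynomials counts the perfect matchings
with no pair inside a factor. Regard each $\gamma_n$ as a vertex with $n$
half-edges, and colour it by the factor of $W^l$ from which it comes. The
matchings become properly coloured graphs, so that for every positive integer
$l$,
\[
\mathbb E\,W^l=\sum_\Gamma\frac{P_\Gamma(l)}{|\Aut\Gamma|}\,\gamma_\Gamma\,
s^{2e(\Gamma)-2\nu(\Gamma)},
\]
the sum being over all graphs with degrees at least $3$. The coefficients of both
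sides are polynomials in $l$, and we may differentiate at $l=1$. Each connected
component contributes a factor $l-1$ to $P_\Gamma(l)$, so only connected graphs
remain.
\end{proof}

For example, the coefficient $\frac7{48}=\frac1{16}+\frac2{24}$ in
\eqref{eq:c12} comes from the square with two double edges and from the
tetrahedron.

\section{Miscellaneous remarks}

Formula \eqref{eq:main} has a cluster property. Let $X=(X',X'')$ be admissible,
with $X'$ and $X''$ uncorrelated. The mutual information
$\chi^*(X')+\chi^*(X'')-\chi^*(X)$ is the part of the sum over $\M$ coming from
the colourings which use both families. As the maps are nonseparable, each of
these terms contains at least two mixed cumulants.

For one variable with density $p$, one has $\Phi^*=\frac{4\pi^2}{3}\int p^3$
\cite{V1,V5}. By Theorem~\ref{th:fisher}, this integral is the generating series
of plane bipolar orientations by vertex degrees. If $\kappa_n=0$ for $n\ge4$, the
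diagrams are the prographs counted by the three-dimensional Catalan numbers
\cite{Bo}, and
\begin{equation}
\frac{4\pi^2}{3}\int p(x)^3dx=\sum_{n\ge0}
\frac{2\,(3n)!}{n!\,(n+1)!\,(n+2)!}\,\kappa_3^{2n}
=1+\kappa_3^2+5\kappa_3^4+42\kappa_3^6+\cdots
\end{equation}
Here \eqref{eq:adm} amounts to $\kappa_3^2<1/27$, which is exactly the disc of
convergence.

Finally, for $d\ge2$, we have proved \eqref{eq:main} for $\chi^*$ on all
admissible tuples, but for $\chi$ only in the smaller neighbourhood of
Theorem~\ref{th:micro}. We do not know whether the two entropies can differ for
an admissible tuple.

\end{document}
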